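\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,url,hyperref}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Cay}{Cay}
\newcommand{\cE}{\mathcal{E}}

\title{Minor exclusion and virtually free groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip\medskipamount

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Khukhro's theorem that the virtually free groups are the only finitely generated, infinite groups all of whose locally finite Cayley graphs are minor excluded.
The argument passes directly from an excluded minor to an action on a locally finite tree, and makes no use of ends, accessibility or Stallings' theorem.
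It quotes only Menger's theorem and the fact that fundamental groups of finite graphs of finite groups are virtually free.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{minors} of a graph are the graphs produced from its subgraphs by contracting edges, and a graph is \emph{minor excluded} if its minors do not include every finite graph.
For Cayley graphs, this property is sensitive to the choice of generators.
Ostrovskii and Rosenthal \cite{OR} showed that in a virtually free group it holds for every choice, and asked whether any other infinite group behaves in this way.
Khukhro \cite{Khu} proved that none does.

\begin{thm}
Let $G$ be a finitely generated, infinite group. Then $G$ is virtually free if and only if $\Cay(G,S)$ is minor excluded for every finite generating set $S$.
\end{thm}

We know of two earlier proofs of the ``if'' direction.
\begin{itemize}
\item
Khukhro treats accessible and inaccessible groups separately. The first case reduces to a theorem of \cite{OR} on one-ended groups. In the second, a theorem of Thomassen and Woess \cite{TW} supplies many disjoint rays in one end, and a complete minor is built from them by repeated rerouting.
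\item
Hamann \cite{Ham} extends the result to quasi-transitive graphs. He also reroutes rays, and obtains them from the theorem of Kr\"on and M\"oller \cite{KM} that a connected, locally finite, quasi-transitive graph with no thick end is quasi-isometric to a tree. To return to groups, one then needs the theorem that a group quasi-isometric to a tree is virtually free \cite{GdlH}.
\end{itemize}

The proof given here needs none of these structure theorems, and has neither a division into cases nor any rerouting.
A single colouring turns two crossing families of connected sets into a complete minor in the cube of the Cayley graph.
If that minor is excluded, Menger's theorem therefore cuts every ball off from every distant region by a bounded number of edges.
The irreducible cuts within this bound form a tree, and a count shows that the tree is locally finite.

Several ingredients are borrowed.
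The idea of letting paths cross inside a power of the graph comes from \cite[Lemma 3.12]{OR}, and is used in \cite{Khu,Ham}.
Our use of Menger's theorem is a finite form of the usual relation between disjoint rays and separators, as in \cite[Section 4]{TW}.
The lemmas of Section~\ref{CutSection} are known results from the theory of structure trees \cite{DD}; we include their short proofs so that the whole argument is on view.
Diekert and Wei\ss{} \cite{DW} used such trees to avoid Stallings' theorem for groups of finite tree-width.
What we add is the colouring in Lemma~\ref{Weave}, which resolves all crossings at once, and the direct passage from minors to a locally finite tree in Section~\ref{ResultSection}.

Sections~\ref{CutSection} and~\ref{MinorSection} contain the lemmas on cuts and on minors, and both directions of the theorem are proved in Section~\ref{ResultSection}.

\section{Cuts and trees}\label{CutSection}

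Throughout, $G$ is an infinite group, $S=S^{-1}$ is a finite generating set, and $\Gamma=\Cay(G,S)$, regarded as a simple graph.
Its degree is at most $|S|$, and $G$ acts freely on its vertices by left multiplication.

For $A\subseteq G$, let $A^c$ be the complement of $A$ and let $\delta A$ be the set of edges between $A$ and $A^c$.
A \emph{cut} is a non-empty proper subset $A\subset G$ with $\delta A$ finite.
Its \emph{size} is $|\delta A|$ and its \emph{sides} are $A$ and $A^c$.
It \emph{separates} two vertices if they lie on different sides, and it is a \emph{bond} if both sides are connected.
A disconnected side splits into two non-empty sets with no edge between them, and their boundaries partition $\delta A$. Hence
\begin{equation}\label{Split}
\text{a cut that is not a bond has a side which is a union of two cuts of smaller size.}
\end{equation}

\begin{Lemma}[{cf.\ \cite[Section 4]{TW}}]\label{Finite}
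For each $n$, any two vertices are separated by only finitely many bonds of size at most $n$, and the bonds of size at most $n$ form finitely many $G$-orbits.
\end{Lemma}

\begin{proof}
If a bond $A$ separates $u$ from $v$, then $\delta A$ is an inclusion-minimal set of edges meeting all $u$--$v$ paths, and it determines $\{A,A^c\}$.
In any graph, there are only finitely many such minimal sets with at most $n$ edges, by induction on $n$.
Indeed, if there is no $u$--$v$ path, only the empty set qualifies.
Otherwise, fix such a path. Each minimal set consists of an edge $e$ of this path together with a minimal set for the graph with $e$ deleted.
For the second statement, note that every bond has a translate separating $1$ from an element of $S$.
\end{proof}

We compare cuts using a version of Bergman's norm \cite{Ber}.
The \emph{norm} of a cut $A$ is the sequence $\|A\|=(a_1,a_2,\ldots)$, where $a_k$ is the number of pairs in $A\times A^c$ at distance $k$.
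Each $a_k$ is finite, and $a_1$ is the size of $A$.
Norms are added termwise and ordered lexicographically, and are unchanged by translation and complementation.
A cut is \emph{irreducible} if neither of its sides is a union of two cuts of smaller norm.
By \eqref{Split}, irreducible cuts are bonds.

The \emph{corners} of two cuts $A$ and $B$ are the four intersections of a side of $A$ with a side of $B$.
Two corners are \emph{opposite} if they lie on different sides of both cuts, and the cuts \emph{cross} if all four corners are non-empty.
The next lemma is due to Bergman, Bowditch and Dunwoody; see \cite{Bow} and \cite[Section 5]{Dic}.

\begin{Lemma}\label{Nested}
\begin{enumerate}[\normalfont(i)]
\item No two irreducible cuts cross.
\item Every cut of size at most $n$ is a Boolean combination of irreducible cuts of size at most $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose that irreducible cuts $A$ and $B$ cross, with $\|A\|\leq\|B\|$, and let $P,Q$ be opposite corners.
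A pair of vertices is separated by as many of $P,Q$ as of $A,B$, unless it has one vertex in each of the other two corners.
Such pairs exist, and are separated by both $A$ and $B$ but by neither $P$ nor $Q$. Thus
\begin{equation}\label{Sub}
\|P\|+\|Q\|<\|A\|+\|B\|.
\end{equation}
As $B$ is irreducible, each side of $B$ contains a corner of norm at least $\|B\|$.
By \eqref{Sub} these two corners are not opposite, so they lie on the same side of $A$.
As $A$ is irreducible, its other side contains a corner of norm at least $\|A\|$.
This corner is opposite to one of the first two, contradicting \eqref{Sub}.

(ii) Suppose not. By \eqref{Split}, the counterexamples of least size are bonds, so by Lemma~\ref{Finite} they have only finitely many norms.
There is therefore a counterexample $A$ of least norm.
It is not irreducible, so $A$ or $A^c$ is a union of two cuts of smaller norm.
These have size at most $n$ and are not counterexamples, so neither is $A$.
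\end{proof}

Cuts that do not cross give a tree, by a construction of Dunwoody \cite{Dun}. We use Roller's form of it, as presented in \cite[Section 4]{Dic}.

\begin{Lemma}\label{Tree}
Let $\cE$ be a non-empty set of cuts, closed under complementation, such that no two of them cross and only finitely many separate any two given vertices. For $A\in\cE$, put
\[
\tau(A)=\{E\in\cE : E\subseteq A \text{ or } E\subsetneq A^c\}.
\]
Then $\tau(A)$ contains exactly one side of each member of $\cE$. The sets $\tau(A)$ are the vertices of a tree $T$ in which each pair $\{A,A^c\}$ is an edge joining $\tau(A)$ to $\tau(A^c)$.
\end{Lemma}

\begin{proof}
Since $E\in\cE$ does not cross $A$, some side of $E$ lies in $\tau(A)$; both cannot, as together they cover $G$.
The ends of the edge $\{A,A^c\}$ differ only in that one contains $A$ and the other $A^c$.
So this is the only edge joining a vertex that contains $A$ to one that does not, and it lies on no cycle.

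Suppose that $A\subsetneq B$ are members of $\cE$ with none strictly between them, and let $E\in\tau(A)$.
If $E\subseteq A$, then $E\in\tau(B^c)$.
Otherwise $A\subsetneq E^c$, so $E^c$ is contained neither in $B^c$ nor properly in $B$, and again $E\in\tau(B^c)$.
Hence $\tau(A)=\tau(B^c)$, and the two edges meet.
Any two edges have sides $A\subseteq B$, and only finitely many members of $\cE$ lie between these, since each separates a fixed vertex of $A$ from a fixed vertex of $B^c$.
A maximal chain from $A$ to $B$ now shows that $T$ is connected.
\end{proof}

The only result we quote from group theory is the following, stated in the language of Bass--Serre theory. Edge inversions may be allowed, since they disappear on subdividing.

\begin{Thm}[{\cite{KPS}; see \cite[II.2.6]{Ser}}]\label{BassSerre}
A group acting on a locally finite tree with finite vertex stabilisers and finitely many orbits of edges is virtually free.
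\end{Thm}

\section{Graph minors}\label{MinorSection}

The complete graph $K_m$ is a minor of a graph exactly when that graph has $m$ disjoint, finite, connected sets of vertices, every two of which are joined by an edge. These are called \emph{branch sets}.
A graph is minor excluded exactly when some $K_m$ is not a minor of it.

Let $\Gamma^3$ be the graph on $G$ in which distinct vertices are adjacent if their distance in $\Gamma$ is at most $3$. Thus $\Gamma^3=\Cay(G,S\cup S^2\cup S^3)$.

\begin{Lemma}\label{Weave}
Let $m\geq 2$. Suppose that $\Gamma$ contains disjoint finite paths $P_1,\ldots,P_m$ and finite connected sets $C_1,\ldots,C_m$ at pairwise distance at least $2$, such that every $P_i$ meets every $C_j$. Then $K_m$ is a minor of $\Gamma^3$.
\end{Lemma}

\begin{proof}
Colour the second, fourth, sixth, \ldots\ vertices of each $P_i$ red, and colour all other vertices of $\Gamma$ blue.
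The set $R_i$ of red vertices of $P_i$ is connected in $\Gamma^3$, and every blue vertex of $P_i$ has a neighbour in $R_i$.

Let $f$ fix each blue vertex and send each red vertex to its predecessor on its path.
The sets $f(C_j)$ are blue.
They are connected in $\Gamma^3$, because $f$ moves vertices by at most $1$.
They are disjoint, because $f$ only identifies vertices that are adjacent in $\Gamma$.
Finally, $f(C_j)$ contains a blue vertex of $P_i$, so it is joined by an edge to $R_i$, for all $i$ and $j$.
The sets $R_i\cup f(C_i)$ are therefore the branch sets of a $K_m$ minor.
\end{proof}

The paths $P_i$ will come from Menger's theorem, in the following form.

\begin{Thm}[{Menger; see \cite[Sections 3.3 and 8.4]{Die}}]\label{Menger}
Let $X$ and $Y$ be sets of vertices in a possibly infinite graph, and let $m$ be a positive integer. Either there are $m$ disjoint paths from $X$ to $Y$, or some set of fewer than $m$ vertices meets every path from $X$ to $Y$.
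\end{Thm}

For the ``only if'' direction, which is \cite[Theorem 3.7]{OR}, we use a standard tree-width argument.

\begin{Lemma}\label{Helly}
Suppose that $\pi$ maps the vertices of $\Gamma$ to those of a tree $T$ of bounded degree, has fibres of bounded size, and sends adjacent vertices to vertices at distance at most a constant $c$. Then $\Gamma$ is minor excluded.
\end{Lemma}

\begin{proof}
Let $V_1,\ldots,V_m$ be the branch sets of a $K_m$ minor.
The $c$-neighbourhoods of the sets $\pi(V_i)$ are pairwise intersecting subtrees of $T$, so they have a common vertex $t$.
Every $V_i$ then meets the preimage of the ball of radius $c$ about $t$.
The size of this preimage is bounded independently of $t$, so $m$ is bounded.
\end{proof}

\section{Characterising virtually free groups}\label{ResultSection}

Write $B_r$ for the ball of radius $r$ about $1$ in $\Gamma$. Note that $\Gamma\setminus B_r$ has finitely many components.
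We first turn an excluded minor into a supply of small bonds.

\begin{Prop}\label{Small}
Suppose that $K_m$ is not a minor of $\Gamma^3$. Then for every $r$ there is $R>r$ such that, for every component $U$ of $\Gamma\setminus B_R$, some bond of size at most $m|S|$ contains $B_r$ and is disjoint from $U$.
\end{Prop}

\begin{proof}
For each radius $\rho$ and each component $W$ of $\Gamma\setminus B_\rho$, choose a finite connected set $C(W)\subseteq W$ containing the finitely many vertices of $W$ with a neighbour in $B_\rho$.
Every path from $B_\rho$ to $W$ meets $C(W)$.
Choose radii $r=r_1<r_2<\cdots<r_{m+1}=R$ such that $C(W)\subseteq B_{r_{j+1}-1}$ for every component $W$ of $\Gamma\setminus B_{r_j}$.

Given $U$, let $W_j$ be the component of $\Gamma\setminus B_{r_j}$ containing it.
The sets $C(W_1),\ldots,C(W_m)$ are at pairwise distance at least $2$, and every path from $B_r$ to $U$ meets them all.
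By Lemma~\ref{Weave} there are no $m$ disjoint such paths, so by Theorem~\ref{Menger} some set of fewer than $m$ vertices meets every such path.
The vertices that can be reached from $B_r$ without using an edge incident with this set form a cut of size at most $m|S|$ which contains $B_r$ and is disjoint from $U$.

Take such a cut of least size.
It is a bond: $B_r$ and $U$ are connected, so a second component of either side could be moved to the other side, reducing the size.
\end{proof}

\begin{Thm}\label{Main}
If $\Gamma^3$ is minor excluded, then $G$ is virtually free.
\end{Thm}

\begin{proof}
Suppose that $K_m$ is not a minor of $\Gamma^3$, and let $\cE$ be the set of irreducible cuts of size at most $n=m|S|$.
This set is invariant under $G$ and under complementation, and is non-empty by Lemma~\ref{Nested}(ii) applied to $\{1\}$.
By Lemmas~\ref{Finite}, \ref{Nested}(i) and~\ref{Tree}, it defines a tree $T$ on which $G$ acts with finitely many orbits of edges.
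The stabiliser of an edge $\{A,A^c\}$ is finite, as it acts freely on the finite, non-empty set of endpoints of $\delta A$.
It suffices to show that $T$ is locally finite, for then the vertex stabilisers are finite too and Theorem~\ref{BassSerre} applies.

The bonds of size at most $n$ form finitely many orbits. So by Lemma~\ref{Nested}(ii), there is $N$ such that each of them is a Boolean combination of at most $N$ members of $\cE$.

Suppose that a vertex $t$ of $T$ has infinite degree, so that $t=\tau(A_i)$ for distinct $A_1,A_2,\ldots\in\cE$.
By the definition of $\tau$, for each $i$, every $E\in t$ is either contained in $A_i$ or disjoint from it.
Since the $A_i$ themselves belong to $t$, they are pairwise disjoint.
Pick $x_i\in A_i$. Then every $E\in t$ contains at most one of the $x_i$.
As every member of $\cE$ has a side in $t$, it follows that
\begin{equation}\label{Count}
\text{every bond of size at most $n$ has all but at most $N$ of the $x_i$ on one side.}
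\end{equation}
Now choose $r$ with $x_1,\ldots,x_{N+1}\in B_r$, and take $R$ as in Proposition~\ref{Small}.
Some component $U$ of $\Gamma\setminus B_R$ contains infinitely many of the $x_i$.
The bond that the proposition provides for $U$ contradicts \eqref{Count}.
\end{proof}

The theorem of the introduction follows.

\begin{Thm}\label{Result}
A finitely generated, infinite group $G$ is virtually free if and only if $\Cay(G,S)$ is minor excluded for every finite generating set $S$.
\end{Thm}

\begin{proof}
The ``if'' direction is given by Theorem~\ref{Main}, since $\Gamma^3$ is a Cayley graph of $G$.

Conversely, let $F$ be a free subgroup of finite index, let $T$ be its Cayley tree with respect to a (necessarily finite) basis, and let $Y$ be a set of representatives for the right cosets of $F$.
Define $\pi\colon G\to F$ by $\pi(hy)=h$ for $h\in F$ and $y\in Y$.
The fibres of $\pi$ have size $|Y|$.
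For any finite generating set $S$, adjacent vertices $hy$ and $hys$ are sent to $h$ and $h\pi(ys)$, whose distance in $T$ depends only on $(y,s)\in Y\times S$.
So Lemma~\ref{Helly} applies.
\end{proof}

The argument also recovers a classical fact which it has not used.

\begin{Corollary}
A finitely generated group that is quasi-isometric to a finitely generated virtually free group is itself virtually free.
\end{Corollary}

\begin{proof}
We may assume that the groups are infinite. The composite of the quasi-isometry with the map $\pi$ above satisfies the hypotheses of Lemma~\ref{Helly} for every finite generating set. Now apply Theorem~\ref{Result}.
\end{proof}

\begin{remark}
If one is willing to quote that groups quasi-isometric to trees are virtually free \cite{GdlH}, as the route through \cite{Ham} does, then everything in Section~\ref{CutSection} after Lemma~\ref{Finite} can be omitted, and Theorem~\ref{Main} is proved as follows.
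By Lemma~\ref{Finite}, there is $r$ such that the endpoints of $\delta A$ form a set of diameter at most $r$ for every bond $A$ of size at most $m|S|$.
Take $R$ as in Proposition~\ref{Small}.
A geodesic through $1$ cannot have both endpoints in one component of $\Gamma\setminus B_R$, since it would leave the corresponding bond at two vertices more than $2r$ apart.
After translating, every path joining the endpoints of a geodesic passes within distance $R$ of each vertex of that geodesic.
By Manning's bottleneck criterion \cite[Theorem 4.6]{Man}, a graph with this property is quasi-isometric to a tree.
\end{remark}

\end{document}
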